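\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\title[A Direct Proof of the Geometrization Theorem]
{A Direct Proof of the Geometrization Theorem for Smooth Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{setup}[equation]{Setup}

\newcommand{\opn}{\operatorname}
\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
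\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dnor}{\mathcal{D}^{\mathrm{nor}}_{\mathrm{poly},X}}
\newcommand{\Tpoly}{\mathcal{T}_{\mathrm{poly},X}}
\newcommand{\step}[1]{\par\medskip\noindent Step #1.\ }

\begin{document}

\begin{abstract}
Let $U$ be a smooth affine variety in characteristic $0$, and let $R$ be a
complete parameter algebra. A theorem of Yekutieli identifies the crossed
groupoid of associative (resp.\ Poisson) $R$-deformations of $\OO_U$ with the
Deligne crossed groupoid of normalized polydifferential operators (resp.\
polyderivations). We give a short elementary proof of the full theorem. The
main point is that a Hochschild $2$-cochain with polydifferential coboundary
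is bidifferential up to a coboundary, and we deduce this from the Poincar\'e
lemma for $1$-forms. The proof does not use the Hochschild--Kostant--Rosenberg
theorem, quasi-isomorphisms of DG Lie algebras, or Ore localization.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A \emph{crossed groupoid} consists of a groupoid, whose arrows are called
$1$-morphisms, and a group $N_\om$ of $2$-morphisms for each object $\om$.
A $1$-morphism $\om \to \om'$ induces, functorially, an isomorphism
$N_\om \to N_{\om'}$, the \emph{twisting}. There are also homomorphisms
$N_\om \to \opn{Aut}(\om)$, the \emph{feedback}. The feedback must turn
twisting into conjugation, and twisting by the feedback of $a \in N_\om$ must
be conjugation by $a$. A morphism of crossed groupoids is an
\emph{equivalence} if it is an equivalence of the underlying groupoids and is
bijective on each $N_\om$.

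Fix a field $\K$ of characteristic $0$ and a \emph{parameter algebra}
$(R,\m)$, that is, a commutative complete noetherian local $\K$-algebra with
$R/\m = \K$. Let $U$ be a variety over $\K$. By an \emph{associative
$R$-deformation} of $\OO_U$ one means a flat and $\m$-adically complete sheaf
$\cA$ of unital associative $R$-algebras, with an algebra isomorphism
$\cA/\m\cA \cong \OO_U$, the \emph{augmentation}. In a \emph{Poisson
$R$-deformation}, $\cA$ is also commutative, and carries an $R$-bilinear
Poisson bracket with values in $\m\cA$. Isomorphisms that respect all this
structure are called \emph{gauge transformations}.

The deformations of each kind form a crossed groupoid, denoted by
$\cat{AssDef}(R,\OO_U)$ and $\cat{PoisDef}(R,\OO_U)$ respectively. The
$1$-morphisms are the gauge transformations. The commutator, or the Poisson
bracket, makes $\Gamma(U,\m\cA)$ a pronilpotent Lie algebra, and the
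$2$-morphisms form the corresponding group $\exp \Gamma(U,\m\cA)$. Gauge
transformations twist this group in the evident way, and the feedback of
$\exp(a)$ is $e^{\ad a}$.

On the other side, a DG Lie algebra $\g$ concentrated in degrees $\geq -1$ has
a \emph{Deligne crossed groupoid} $\opn{Del}(\g,R)$, recalled in Definition
\ref{dfn:del}. A smooth variety $X$ carries two sheaves of such algebras: the
normalized polydifferential operators $\Dnor$ and the polyderivations
$\Tpoly$. Our aim is a simpler proof of the following result of A.~Yekutieli
\cite[Theorem 0.1]{Ye5}, which underlies twisted deformation quantization
\cite{Ye6}.

\begin{thm}[Geometrization] \label{thm:intro-main}
Let $U$ be an affine open subset of a smooth variety $X$ over a field $\K$ of
characteristic $0$. For every parameter $\K$-algebra $R$ there are
equivalences of crossed groupoids
\begin{align*}
\opn{geo} &: \opn{Del}\bigl(\Gamma(U,\Dnor),R\bigr) \to \cat{AssDef}(R,\OO_U), \\
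\opn{geo} &: \opn{Del}\bigl(\Gamma(U,\Tpoly),R\bigr) \to \cat{PoisDef}(R,\OO_U).
\end{align*}
They are compatible with homomorphisms of parameter algebras $R \to R'$, and
with restriction to affine open subsets $U' \subset U$.
\end{thm}

This is Theorem \ref{thm:main} below. It rests on two intermediate results.
Write $C := \Gamma(U,\OO_U)$. The first result removes the sheaves from the
problem; it is part of Theorem \ref{thm:sheaf}.

\begin{thm} \label{thm:intro-sheaf}
Let $\cA$ and $\cB$ be $R$-deformations of $\OO_U$ of the same kind. Then
$\Gamma(U,\cA) \cong R \hot C$ as $R$-modules, and every gauge transformation
$\Gamma(U,\cA) \to \Gamma(U,\cB)$ comes from a unique gauge transformation
$\cA \to \cB$.
\end{thm}

The real difficulty is that the multiplication so obtained on $R \hot C$ need
not be given by differential operators. The second result, proved as Theorem
\ref{thm:cochain}, corrects this one order at a time. Here $\delta$ is the
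Hochschild differential.

\begin{thm} \label{thm:intro-cochain}
Let $\phi : C \times C \to C$ be $\K$-bilinear, and let $r \geq 0$. If
$\delta\phi$ is a differential operator of order $\leq r$ in each argument,
then there is a $\K$-linear map $\beta : C \to C$ with $\beta(1)=0$, such that
$\phi + \delta\beta$ has order $\leq r+1$ in each argument.
\end{thm}

The idea is that $a \mapsto \phi(a,-)$ is a derivation modulo differential
operators. On a polynomial ring every linear operator has a power series as
its symbol, and the differential operators are those with polynomial symbol.
The derivation thus becomes a formal $1$-form which is closed in all large
degrees, and $\beta$ comes from integrating its tail. Smoothness is needed
only to return from the polynomial ring to $C$.

We now compare this with earlier work. The only previous proof of Theorem
\ref{thm:intro-main} known to us is that of \cite{Ye5}. We keep its functor
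$\opn{geo}$, and its general plan of passing to global sections. That proof
draws on four substantial inputs:
\begin{enumerate}
\item the theory of flat complete modules and sheaves from \cite{Ye3};
\item Ore localization, used to build a sheaf from a deformation of $C$;
\item the quasi-isomorphism between the polydifferential and the full
Hochschild complex, a theorem of Hochschild--Kostant--Rosenberg type
\cite{Ye1};
\item the invariance of gauge classes of Maurer--Cartan elements under
quasi-isomorphisms, for complete $R$ \cite[Theorem 4.2]{Ye4}.
\end{enumerate}
None of these is used here. The Artin--Rees lemma and the five lemma replace
(1). We only compare sheaves that are already given, so localization of
modules over $\K[t]$ replaces (2). Theorem \ref{thm:intro-cochain} and a short
induction replace (3) and (4).

Several of the ingredients have a history. Corollary \ref{cor:star}(1) is due
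to Yekutieli (\cite[Proposition 8.1]{Ye2}, \cite[Section 8]{Ye5}), and
G.~Pinczon \cite{Pi} compared continuous and differential star products in the
$C^\infty$ setting. Corollary \ref{cor:star}(2) is proved by the known
argument, found in \cite{GR}, in \cite[Proposition 2.2.3]{KS}, and in
\cite[Section 8]{Ye5}, where it is credited to P.~Etingof. Working order by
order goes back to M.~Gerstenhaber \cite{Ger}. Cochains on a polynomial ring
are treated as differential operators of infinite order in \cite{PV}. Symbols
and explicit homotopies are established tools for the differential Hochschild
complex, also with coefficients in differential operators; see
\cite{BNWW,DESW}. Localization of nilpotent noncommutative thickenings is
studied, through the Ore conditions, in \cite[Section 2.1]{Ka}. What this
paper adds is the direct proof of Theorem \ref{thm:intro-cochain}, and the
shortened passage from algebras to sheaves.

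\section{Deformations and Their Global Sections}

\begin{setup} \label{setup}
Throughout, $\K$ is a field of characteristic $0$, $(R,\m)$ is a parameter
$\K$-algebra, and $U = \opn{Spec} C$ is an affine open subset of a smooth
$\K$-variety $X$. Unadorned $\ot$ and $\Hom$ are over $\K$. We put
$R_i := R/\m^{i+1}$; this algebra is finite dimensional over $\K$.
\end{setup}

Three textbook facts will be used.
\begin{itemize}
\item (Artin--Rees.) If $M' \subset M$ are finitely generated $R$-modules, the
$\m$-adic topology of $M$ induces that of $M'$ \cite[Theorem 10.11]{AM}.
\item (Serre.) $\mathrm{H}^1(W,\OO_W)=0$ for a noetherian affine scheme $W$
\cite[Theorem III.3.5]{Ha}.
\item (Formal smoothness.) If $B' \to B$ is a surjection of commutative
$\K$-algebras with nilpotent kernel, every algebra homomorphism $C \to B$
lifts to $B'$ \cite[Sections 17.1 and 17.3]{EGA}.
\end{itemize}

For a finitely generated $R$-module $M$ and a vector space $V$, let
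$M \hot V := \varprojlim\, (M/\m^i M) \ot V$. For a sheaf of $R$-modules $\cA$
let $\cA_i := R_i \ot_R \cA$. The sheaf is \emph{flat} if its stalks are flat,
and \emph{complete} if $\cA \to \varprojlim \cA_i$ is an isomorphism.

\begin{lem} \label{lem:flat}
\leavevmode
\begin{enumerate}
\item The $R$-module $R \hot V$ is flat, and
$M \ot_R (R \hot V) = M \hot V$ for finitely generated $M$. In particular
$R_i \ot_R (R \hot V) = R_i \ot V$ and $\m(R \hot V) = \m \hot V$.
\item The sheaf $R \hot \OO_U := \varprojlim\, (R_i \ot \OO_U)$ is flat and
complete. Its reduction modulo $\m^{i+1}$ is $R_i \ot \OO_U$, and its module of
global sections is $R \hot C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is the usual argument for flatness of completion
\cite[Chapter 10]{AM}. An exact sequence $0 \to M' \to M \to M'' \to 0$ of
finitely generated modules gives exact sequences
\[ 0 \to \bigl(M'/(M' \cap \m^i M)\bigr) \ot V \to (M/\m^i M) \ot V \to
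(M''/\m^i M'') \ot V \to 0 \]
with surjective transition maps. The limit is therefore exact, and by
Artin--Rees its first term is $M' \hot V$. So $- \hot V$ is exact. The map
$M \ot_R (R \hot V) \to M \hot V$ is bijective for $M$ free of finite rank,
hence for all finitely generated $M$ by right exactness. Thus
$- \ot_R (R \hot V)$ is exact on finitely generated modules, which implies
flatness.

(2) Since $R_i$ is finite dimensional, the sections of $R \hot \OO_U$ on any
open set $W$ are $R \hot \OO_U(W)$. By (1), reduction modulo $\m^{i+1}$ gives
$R_i \ot \OO_U$ already as a presheaf, so the sheaf is complete. Its stalks are
filtered colimits of flat modules, so they are flat.
\end{proof}

Between $R$-algebras augmented to $C$, a \emph{gauge transformation} means an
$R$-algebra isomorphism that preserves the augmentations, and also the
brackets in the Poisson case.

\begin{thm} \label{thm:sheaf}
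Let $\cA$ and $\cB$ be $R$-deformations of $\OO_U$ of the same kind, with
algebras of global sections $A$ and $B$.
\begin{enumerate}
\item The augmentation $A \to C$ is surjective, and each $\K$-linear section
$\sigma : C \to A$ induces an isomorphism of $R$-modules $R \hot C \to A$.
Moreover $A/\m^{i+1}A = \cA_i(U)$ and $\m A = \Gamma(U,\m\cA)$.
\item Every gauge transformation $g : A \to B$ comes from a unique gauge
transformation $\cA \to \cB$.
\end{enumerate}
\end{thm}

\begin{proof}
Step 1. Put $\cA_{-1} := 0$. By flatness the kernel of $\cA_i \to \cA_{i-1}$
is $(\m^i/\m^{i+1}) \ot \OO_U$. So for affine open $W \subset U$, Serre's
theorem gives exact sequences
\begin{equation} \label{eqn:ses}
0 \to (\m^i/\m^{i+1}) \ot \OO_U(W) \to \cA_i(W) \to \cA_{i-1}(W) \to 0 .
\end{equation}
These are sequences of left $A$-modules, and $A$ acts on the first term
through $C$.

Take $W=U$. We see that $A = \varprojlim \cA_i(U)$ surjects onto $C$. By the
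five lemma and induction on $i$, the maps $R_i \ot C \to \cA_i(U)$ induced by
$\sigma$ are bijective. In the limit $R \hot C \cong A$, and then Lemma
\ref{lem:flat}(1) gives $A/\m^{i+1}A = \cA_i(U)$. In particular $\m A$ is the
kernel of $A \to C$, which is $\Gamma(U,\m\cA)$. This proves (1).

\step{2}
Let $W = \opn{Spec} C_f$ be a principal open set, and lift $f$ to $s \in A$.
The element $s$ is invertible in $\cA_i(W)$, because $\cA_i(W) \to C_f$ is
surjective with nilpotent kernel. Let a variable $t$ act by left
multiplication by $s$. Then
\begin{equation} \label{eqn:loc}
\K[t,t^{-1}] \ot_{\K[t]} \cA_i(U) \to \cA_i(W), \qquad
t^{-k} \ot a \mapsto s^{-k}a ,
\end{equation}
is bijective. Indeed $\K[t,t^{-1}] \ot_{\K[t]} C = C_f$ and localization is
exact, so this follows by induction from the five lemma, applied to
\eqref{eqn:ses} for $U$ and for $W$. In particular:
\begin{itemize}
\item[($*$)] A ring homomorphism out of $\cA_i(W)$ is determined by its
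composition with $A \to \cA_i(W)$.
\end{itemize}

\step{3}
By (1), $g$ induces isomorphisms $\cA_i(U) \to \cB_i(U)$. The element $g(s)$
also lifts $f$. Using \eqref{eqn:loc} for $(\cA,s)$ and for $(\cB,g(s))$, we
obtain an $R$-linear bijection
\[ g_W : \cA_i(W) \to \cB_i(W), \qquad g_W(s^{-k}a) := g(s)^{-k} g(a) . \]
Clearly $g_W(xa) = g_W(x)g(a)$ for $x \in \cA_i(W)$ and $a \in A$. Replacing
$(x,a)$ by $(xs^{-k},s^k)$ gives $g_W(xs^{-k}) = g_W(x)g(s)^{-k}$. Hence
\[ g_W(x \cdot s^{-k}a) = g_W(x)\, g(s)^{-k} g(a) = g_W(x)\, g_W(s^{-k}a), \]
and $g_W$ is a ring isomorphism. In the Poisson case it preserves brackets, by
the Leibniz rule and its consequence $\{s^{-1},x\} = -s^{-2}\{s,x\}$.

By ($*$), the maps $g_W$ do not depend on $f$ and $s$, and they commute with
the augmentations, with restriction to smaller principal open sets, and with
change of $i$. Principal open sets form a basis of the topology, so we get
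compatible isomorphisms $\cA_i \to \cB_i$. Their limit is a gauge
transformation inducing $g$. It is unique by ($*$) and completeness.
\end{proof}

\section{DG Lie Algebras and Their Crossed Groupoids} \label{sec:dglie}

This section fixes conventions. The material is classical; cf.\
\cite{Ger,Get,Ko}.

\begin{dfn} \label{dfn:del}
Let $\g = \bigoplus_{p \geq -1} \g^p$ be a DG Lie algebra. The objects of
$\opn{Del}(\g,R)$ are the \emph{MC elements}, namely the
$\om \in \m \hot \g^1$ with $\dd\om + \frac12[\om,\om]=0$. A $1$-morphism
$\om \to \om'$ is an element $\exp(\ga)$ of the group $\exp(\m \hot \g^0)$ such
that
\begin{equation} \label{eqn:gauge}
\om' = e^{\ad\ga}(\om) - \frac{e^{\ad\ga}-1}{\ad\ga}(\dd\ga) .
\end{equation}
Put $\dd_\om := \dd + \ad\om$. The group $N_\om$ is the exponential of the Lie
algebra $\m \hot \g^{-1}$ with bracket $[\dd_\om a,b]$. Twisting by $\exp(\ga)$
is induced by $e^{\ad\ga}$, and the feedback is
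$\exp(a) \mapsto \exp(\dd_\om a)$.
\end{dfn}

Let $B \to C$ be a homomorphism of commutative algebras. The space $\Hom(B,C)$
is a $B$-bimodule, with $(aTb)(x) := aT(bx)$. Write $[T,a] := Ta-aT$. The
\emph{differential operators of order $\leq r$} form the sub-bimodule $D_r$
defined by
\[ D_{-1} := 0, \qquad
D_r := \{ T \mid [T,a] \in D_{r-1} \text{ for all } a \in B \} . \]
The map $a \mapsto [T,a]$ is a derivation, so it suffices to test the condition
on algebra generators of $B$.

A multilinear map $C \times \dots \times C \to C$ is \emph{polydifferential}
if there is an $r$ such that it has order $\leq r$ in each argument, for all
values of the other arguments. It is \emph{normalized} if it vanishes whenever
an argument equals $1$. Polydifferential operators are closed under
substitution. They are exactly the global sections of the quasi-coherent sheaf
of polydifferential operators on $\OO_U$ (\cite[Section 16.8]{EGA},
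\cite[Section 1]{Ye1}). So they act on the sheaf $\OO_U$, and an identity
between them holds on $\OO_U$ as soon as it holds on $C$.

From now on $A := R \hot C$. By Lemma \ref{lem:flat}(1), and since each $R_i$
is finite dimensional, the $R$-multilinear maps $A^p \to A$ are the elements of
$R \hot \Hom(C^{\ot p},C)$. Such a map is \emph{differential modulo $\m^i$} if
its image in $(R/\m^i) \ot \Hom(C^{\ot p},C)$ has polydifferential
coefficients. It is \emph{differential} if this holds for all $i$. Let $\mu$ be
the commutative multiplication of $A$. A \emph{star product} is an associative
$R$-bilinear multiplication on $A$, with unit $1$, congruent to $\mu$ modulo
$\m$. A \emph{formal Poisson bracket} is an $R$-bilinear Poisson bracket on
$(A,\mu)$ with values in $\m A$.

We treat two DG Lie algebras $\g$ in parallel. In both, $\g^{-1}=C$ and
$\g^0 \subset \Hom(C,C)$, with $[\ga,a] = \ga(a)$ for $\ga \in \g^0$ and
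$a \in C$.
\begin{itemize}
\item \emph{Associative case:} $\g = \Gamma(U,\Dnor)$. Here $\g^p$ consists of
the normalized polydifferential operators with $p+1$ arguments, the bracket is
Gerstenhaber's, and $\dd = [\mu,-]$. For $\om \in \m \hot \g^1$, let $A_\om$ be
the module $A$ with multiplication $\mu+\om$.
\item \emph{Poisson case:} $\g = \Gamma(U,\Tpoly)$. Here
$\g^p = \bigwedge^{p+1}_C \opn{Der}(C)$, the bracket is Schouten's, and
$\dd=0$. For $\om \in \m \hot \g^1$, let $A_\om$ be the algebra $(A,\mu)$ with
bracket $\{a,b\}_\om := [[\om,a],b]$.
\end{itemize}

\begin{prop} \label{prop:dict}
In the associative \textup{(}resp.\ Poisson\textup{)} case\textup{:}
\begin{enumerate}
\item The rule $\om \mapsto A_\om$ is a bijection from MC elements to
differential star products \textup{(}resp.\ formal Poisson
brackets\textup{)}.
\item For $\ga \in \m \hot \g^0$, the element $\exp(\ga)$ is a $1$-morphism
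$\om \to \om'$ if and only if the operator $e^\ga$ is a gauge transformation
$A_\om \to A_{\om'}$.
\item For $a,b \in A$, the element $[\dd_\om a,b]$ is the commutator
\textup{(}resp.\ Poisson bracket\textup{)} of $a$ and $b$ in $A_\om$.
\end{enumerate}
\end{prop}

\begin{proof}
In the associative case put $\nu := \mu+\om$ and $\nu' := \mu+\om'$.
Normalization of $\om$ says that $1$ is a unit for $\nu$. The MC equation reads
$[\nu,\nu]=0$, equation \eqref{eqn:gauge} reads $\nu' = e^{\ad\ga}(\nu)$, and
$\dd_\om = [\nu,-]$. By the definition of the Gerstenhaber bracket,
\begin{align*}
\tfrac12[\nu,\nu](a,b,c) &= \nu(\nu(a,b),c) - \nu(a,\nu(b,c)), \\
[\ga,\nu](a,b) &= \ga\nu(a,b) - \nu(\ga a,b) - \nu(a,\ga b), \\
[\nu,a](b) &= \nu(a,b) - \nu(b,a).
\end{align*}
The first and last formulas give (1) and (3). The middle one exponentiates to
$e^{\ad\ga}(\nu)(a,b) = e^\ga \nu(e^{-\ga}a,e^{-\ga}b)$, which gives (2).

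In the Poisson case, $\Omega^1_C$ is finitely generated and projective. So
taking successive brackets with $p+1$ functions identifies $\g^p$ with the
alternating maps that are derivations in each of $p+1$ arguments. This takes
$[\om,\om]$ to a nonzero constant times the Jacobiator of $\{-,-\}_\om$, whence
(1). Since $\ga$ is a derivation, $e^\ga$ preserves $\mu$. Since $e^{\ad\ga}$
preserves the Schouten bracket,
$e^\ga\{a,b\}_\om = \{e^\ga a,e^\ga b\}_{e^{\ad\ga}(\om)}$, whence (2). Part
(3) is the definition of $\{-,-\}_\om$.
\end{proof}

\begin{rem}
The sign in \eqref{eqn:gauge} is the one for which the twisting $e^{\ad\ga}$
carries $\dd_\om$ to $\dd_{\om'}$; in \cite[Section 6]{Ye5} the infinitesimal
action is printed with the opposite sign. Some authors also scale
$\{-,-\}_\om$ by a constant $\lambda \neq 0$. This is immaterial, since
multiplying brackets by $\lambda$, and logarithms of $2$-morphisms by
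$\lambda^{-1}$, is an automorphism of $\cat{PoisDef}(R,\OO_U)$.
\end{rem}

\section{Cochains with Polydifferential Coboundary}

The Hochschild differentials of a linear map $\beta : C \to C$ and of a
bilinear map $\phi : C \times C \to C$ are
\begin{align*}
\delta\beta(a,b) &= a\beta(b) - \beta(ab) + \beta(a)b, \\
\delta\phi(a,b,c) &= a\phi(b,c) - \phi(ab,c) + \phi(a,bc) - \phi(a,b)c ,
\end{align*}
and $\delta\delta\beta=0$. Leaving one argument free gives three identities in
the bimodule $\Hom(C,C)$, where elements of $C$ stand for multiplication
operators:
\begin{align}
\delta\beta(a,-) &= \beta(a) - [\beta,a], \label{eqn:d1} \\
\delta\phi(a,b,-) &= a \circ \phi(b,-) + \phi(a,-) \circ b - \phi(ab,-)
- \phi(a,b), \label{eqn:d2} \\
\delta\phi(a,-,c) &= [\phi(a,-),c] - [\phi(-,c),a]. \label{eqn:d3}
\end{align}

\begin{thm} \label{thm:cochain}
Let $\phi : C \times C \to C$ be a bilinear map such that $\delta\phi$ has
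order $\leq r$ in each argument, where $r \geq 0$. Then there is
$\beta \in \Hom(C,C)$ with $\beta(1)=0$, such that $\phi+\delta\beta$ has order
$\leq r+1$ in each argument.
\end{thm}

\begin{proof}
Step 1. Choose a surjection $\pi : P = \K[x_1,\dots,x_n] \to C$, with kernel
$I$. We work in the $P$-bimodule $E := \Hom(P,C)$, with its sub-bimodules
$D_k$. For $a \in P$ define $T_a \in E$ by $T_a(b) := \phi(\pi a,\pi b)$. By
\eqref{eqn:d2},
\[ T_{ab} \equiv aT_b + T_a b \pmod{D_r} . \]
So $a \mapsto T_a$ is a derivation $P \to E/D_r$. Since $ab=ba$, it follows
that
\begin{equation} \label{eqn:closed}
[T_a,b] \equiv [T_b,a] \pmod{D_r} .
\end{equation}

\step{2}
We show that this derivation is inner modulo $D_{r+1}$. Define the
\emph{symbol} of $T \in E$, in multi-index notation, by
\[ \sym(T) := e^{-\sum_j \pi(x_j)\xi_j} \sum_{\alpha \in \mathbb{N}^n}
T(x^\alpha) \frac{\xi^\alpha}{\alpha!} \ \in\ C[[\xi_1,\dots,\xi_n]] . \]
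This is a linear bijection $E \to C[[\xi]]$, and the constant term of
$\sym(T)$ is $T(1)$. Writing $\partial_j := \partial/\partial\xi_j$, we have
\[ \sym([T,x_j]) = \partial_j \sym(T) . \]
By induction on $k$, it follows that $T \in D_k$ if and only if $\sym(T)$ is a
polynomial of degree $\leq k$.

Let $\tau_j$ be the sum of the terms of degree $\geq r+2$ in $\sym(T_{x_j})$.
By \eqref{eqn:closed}, the series
$\partial_l \sym(T_{x_j}) - \partial_j \sym(T_{x_l})$ has no terms of degree
$\geq r+1$. This says that $\partial_l\tau_j = \partial_j\tau_l$. As in the
Poincar\'e lemma, put
\[ F := \sum_j \xi_j \int_0^1 \tau_j(t\xi)\, \dd t , \]
integrating term by term. Then $F(0)=0$ and
$\partial_l F = \int_0^1 \frac{\dd}{\dd t}\bigl(t\,\tau_l(t\xi)\bigr)\,\dd t
= \tau_l$. Let $\ga \in E$ be the operator with symbol $F$. Then $\ga(1)=0$,
and
\begin{equation} \label{eqn:inner}
T_a - [\ga,a] \in D_{r+1}
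\end{equation}
for $a = x_1,\dots,x_n$. The left side defines a derivation
$P \to E/D_{r+1}$, so \eqref{eqn:inner} holds for all $a \in P$.

\step{3}
We return to $C$. For $a \in I$ and $T \in E$ one has $[T,a](b) = T(ab)$.
Hence, by induction on $k$, operators in $D_k$ vanish on $I^{k+1}$. For
$a \in I$ we also have $T_a=0$, so by \eqref{eqn:inner} the operator
$b \mapsto \ga(ab)$ lies in $D_{r+1}$. Therefore $\ga(I^{r+3})=0$.

Thus $\ga$, the operators $T_a$, and relation \eqref{eqn:inner} all descend to
$P/I^{r+3}$. By formal smoothness, the surjection $P/I^{r+3} \to C$ has a
section $\sigma$ which is an algebra homomorphism. Put
$\beta := \ga \circ \sigma$. Then $\beta(1)=0$, and for $a \in C$
\[ \phi(a,-) - [\beta,a] =
\bigl(T_{\sigma(a)} - [\ga,\sigma(a)]\bigr) \circ \sigma . \]
Composition with $\sigma$ does not raise the order, because
$[T \circ \sigma,c] = [T,\sigma(c)] \circ \sigma$. So the displayed operator
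has order $\leq r+1$. By \eqref{eqn:d1}, the cochain
$\psi := \phi+\delta\beta$ has order $\leq r+1$ in its second argument.

Finally $\delta\psi = \delta\phi$, so \eqref{eqn:d3} gives
\[ [\psi(-,c),a] = [\psi(a,-),c] - \delta\phi(a,-,c) . \]
The right side has order $\leq r$ for all $a,c \in C$. Hence $\psi$ has order
$\leq r+1$ in its first argument too.
\end{proof}

\begin{cor} \label{cor:star}
\leavevmode
\begin{enumerate}
\item For every star product $\nu$ on $A$ there are a differential star product
$\nu'$ and a gauge transformation $(A,\nu') \to (A,\nu)$.
\item If $\nu$ and $\nu'$ are differential star products, then every gauge
transformation $g : (A,\nu) \to (A,\nu')$ is differential.
\end{enumerate}
\end{cor}

\begin{proof}
Star products and gauge transformations are differential modulo $\m$. In both
parts we pass from $\m^i$ to $\m^{i+1}$, for $i \geq 1$. Choose finitely many
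$\ep_j \in \m^i$ whose classes form a basis of $\m^i/\m^{i+1}$. The sign
$\equiv$ means congruence modulo $\m^{i+1}$, and $a,b,c$ range over $C$.

(1) Suppose $\nu$ is differential modulo $\m^i$. Write
$\nu \equiv \nu_0 + \sum_j \ep_j\phi_j$, with $\nu_0$ differential and
$\phi_j \in \Hom(C \ot C,C)$. Since $\nu_0$ reduces to $\mu$ modulo $\m$,
associativity of $\nu$ gives
\[ \sum\nolimits_j \ep_j\, \delta\phi_j(a,b,c) \equiv
\nu_0(\nu_0(a,b),c) - \nu_0(a,\nu_0(b,c)) . \]
The right side is differential, so every $\delta\phi_j$ is polydifferential.
Take $\beta_j$ from Theorem \ref{thm:cochain}, and put
$g_i := 1 + \sum_j \ep_j\beta_j$. This automorphism of the module $A$ fixes
$1$. The transported star product
\[ g_i^{-1}\nu(g_i a,g_i b) \equiv
\nu_0(a,b) + \sum\nolimits_j \ep_j\, (\phi_j+\delta\beta_j)(a,b) \]
is differential modulo $\m^{i+1}$. Do this successively for $i=1,2,\dots$.
Since $g_i$ is the identity modulo $\m^i$, the products
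$g_1 \circ \dots \circ g_i$ converge to an automorphism $g$, and
$\nu'(a,b) := g^{-1}\nu(ga,gb)$ is a differential star product.

(2) Suppose $g$ is differential modulo $\m^i$. Write
$g \equiv h + \sum_j \ep_j\beta_j$, with $h$ differential and
$\beta_j \in \Hom(C,C)$. The equation $g\nu(a,b) = \nu'(ga,gb)$ gives
\[ \sum\nolimits_j \ep_j\, \delta\beta_j(a,b) \equiv
h\nu(a,b) - \nu'(ha,hb) . \]
So every $\delta\beta_j$ is polydifferential. By \eqref{eqn:d1} the order of
$[\beta_j,a]$ is bounded independently of $a$, and hence $\beta_j$ is a
differential operator. Thus $g$ is differential modulo $\m^{i+1}$.
\end{proof}

\section{The Geometrization Equivalence}

\begin{thm} \label{thm:main}
Assume Setup \textup{\ref{setup}}. Let $\g$ be $\Gamma(U,\Dnor)$
\textup{(}resp.\ $\Gamma(U,\Tpoly)$\textup{)}, and let $\mathsf{P}$ be
$\cat{AssDef}(R,\OO_U)$ \textup{(}resp.\ $\cat{PoisDef}(R,\OO_U)$\textup{)}.
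There is an equivalence of crossed groupoids
\[ \opn{geo} : \opn{Del}(\g,R) \to \mathsf{P} , \]
compatible with homomorphisms of parameter algebras $R \to R'$, and with
restriction to affine open subsets $U' \subset U$.
\end{thm}

\begin{proof}
Step 1: construction. Polydifferential operators on $C$ act on $\OO_U$, and
satisfy the same identities there. So for an MC element $\om$, the operations
of $A_\om$ extend to the sheaf $R \hot \OO_U$. By Lemma \ref{lem:flat}(2) and
Proposition \ref{prop:dict}(1), the result is an $R$-deformation
$\opn{geo}(\om) := \cA_\om$, with $\Gamma(U,\cA_\om) = A_\om$. Likewise, by
Proposition \ref{prop:dict}(2), a $1$-morphism $\exp(\ga) : \om \to \om'$ gives
a gauge transformation $e^\ga : \cA_\om \to \cA_{\om'}$. This defines a
functor.

We have $\Gamma(U,\m\cA_\om) = \m \hot C = \m \hot \g^{-1}$, and by Proposition
\ref{prop:dict}(3) the two Lie brackets on this module agree. We let
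$\opn{geo}$ be the identity on $2$-morphisms. On both sides, twisting by
$\exp(\ga)$ is induced by the operator $e^\ga$ on $\m \hot C$. The two
feedbacks of $\exp(a)$ are the gauge transformations $e^{\dd_\om a}$ and
$e^{\ad a}$ of $\cA_\om$. They agree on $A_\om$ by Proposition
\ref{prop:dict}(3), so they are equal by Theorem \ref{thm:sheaf}(2). Thus
$\opn{geo}$ is a morphism of crossed groupoids, bijective on each group of
$2$-morphisms.

\step{2: essential surjectivity}
Let $\cB$ be an object of $\mathsf{P}$, and $B := \Gamma(U,\cB)$. By Theorem
\ref{thm:sheaf}(2) it suffices to find an MC element $\om$ and a gauge
transformation $A_\om \to B$.

In the associative case choose a linear section $\sigma : C \to B$ with
$\sigma(1)=1$. Theorem \ref{thm:sheaf}(1) identifies $B$ with $A$, equipped
with a star product. By Corollary \ref{cor:star}(1) we may take this star
product to be differential.

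In the Poisson case $B = \varprojlim B/\m^{i+1}B$ is commutative. Lifting
successively, by formal smoothness, we get a section $\sigma : C \to B$ which
is an algebra homomorphism. Theorem \ref{thm:sheaf}(1) then identifies $B$ with
$(A,\mu)$, equipped with a formal Poisson bracket.

In both cases Proposition \ref{prop:dict}(1) supplies $\om$.

\step{3: full faithfulness}
By Theorem \ref{thm:sheaf}(2), gauge transformations $\cA_\om \to \cA_{\om'}$
correspond bijectively to gauge transformations $g : A_\om \to A_{\om'}$. Such
a $g$ is the identity modulo $\m$, so $g = e^\ga$ for a unique
$\ga \in \m \hot \Hom(C,C)$, namely $\ga = \log g$. By Proposition
\ref{prop:dict}(2) we need only show that $\ga \in \m \hot \g^0$.

In the associative case $g-1$ kills $1$, and it is differential by Corollary
\ref{cor:star}(2). Modulo each power of $\m$, the operator $\ga$ is a
polynomial in $g-1$ without constant term, so it has the same two properties.

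In the Poisson case $g$ preserves $\mu$. Modulo each power of $\m$, the
expression $e^{t\ga}(ab) - e^{t\ga}(a)\,e^{t\ga}(b)$ is a polynomial in $t$
which vanishes at all positive integers. Its linear coefficient is therefore
zero, which says that $\ga$ is a derivation. Hence
$\ga \in \m \hot \opn{Der}(C)$.

\step{4: compatibilities}
Let $R \to R'$ be a homomorphism of parameter algebras, and let $U' \subset U$
be affine open. The induced morphism on deformations is
\[ \cA \mapsto \bigl(\varprojlim\, R'_i \ot_R \cA\bigr)\big|_{U'} . \]
The map $R \to R'_i$ factors through $R_i$, so by Lemma \ref{lem:flat}(2) the
image of $R \hot \OO_U$ is canonically $R' \hot \OO_{U'}$. Under this
identification, the operations defined by $\om$, the automorphism $e^\ga$ and
the section $a$ go to those defined by the images of $\om$, $\ga$ and $a$ under
change of coefficients and restriction. So $\opn{geo}$ commutes with this
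morphism, on objects, $1$-morphisms and $2$-morphisms.
\end{proof}

\end{document}
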